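\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\title{Large random zero-sum games:\\ Heavy-tailed payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $n\times n$ zero-sum game whose payoffs are i.i.d., symmetric and
attracted to an $\alpha$-stable law, with norming constants
$a_n=n^{1/\alpha+o(1)}$. For every $\alpha\in(0,2)$, we prove that the value of
the game is asymptotically Gaussian on the scale $a_nn^{-3/2}$, and we compute the
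limiting variance. For atomless payoffs, the number of actions in use is $n/2$
plus an independent Gaussian fluctuation of variance $n/8$. Moreover, a typical
weight of an optimal strategy is, after rescaling, the positive part of a Gaussian
variable divided by the square root of a one-sided $\alpha/2$-stable variable. The
limit law of the value was previously known for payoffs of finite variance and for
the exactly solvable Cauchy law. The proof compares the game with a regularized
complementarity problem. By a sign symmetry, the law of its solution is expressed
through the resolvent of a L\'evy matrix, and its limit is read from a recursive
distributional equation.
\end{abstract}

\section{Introduction}

Let $(X_{ij})$ be an $m\times n$ matrix of independent copies of a symmetric real
random variable $X$. One player picks a row $i$, the other picks a column $j$, and
the second pays $X_{ij}$ to the first. Both know the matrix and may randomize.
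With $\Delta_m$ denoting the set of probability vectors in $\R^m$, the
\emph{value} of the game is
\[
v_{m,n}=\max_{x\in\Delta_m}\min_{y\in\Delta_n}\sum_{i,j}x_iX_{ij}y_j
=\min_{y\in\Delta_n}\max_{x\in\Delta_m}\sum_{i,j}x_iX_{ij}y_j .
\]
If $X$ has no atom, then a.s.\ the optimal strategies $x^*$ and $y^*$ are unique
and have the same number $K$ of nonzero coordinates (see
Section~\ref{sec:nondeg}).

The problem of finding the law of $v_{m,n}$ goes back to Cover \cite{Cover}, who
computed the probability that it is positive. Faris and Maier \cite{FM} observed
in simulations with Gaussian and uniform payoffs that $v_{n,n}$ has order $1/n$
and that $K$ is close to $n/2$. Berg and Engel \cite{BE} analyzed the model by the
replica method. For Gaussian payoffs, Jonasson \cite{Jonasson} proved that
$\E K\sim n/2$, and Cosson and Massouli\'e \cite{CM} confirmed the order $1/n$.

\subsubsection*{Fluctuations of the value}

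The case of finite variance has recently been settled by Zhou \cite{Zhou}. We
quote his result for atomless laws, although it also covers laws with atoms.
Throughout, $N,N_1,N_2$ are independent standard Gaussian variables,
$N_+=\max(N,0)$, and $\stackrel{d}{\to}$ is convergence in distribution.

\begin{theorem}[Finite variance \cite{Zhou}]\label{th:zhou}
If $X$ is symmetric and atomless with $\E X^2=\sigma^2<\infty$, then for $m=n$,
\[
\Big(\frac{n\,v_{n,n}}{\sigma},\ \frac{K-n/2}{\sqrt{n/8}}\Big)
\stackrel{d}{\longrightarrow}\Big(\frac\pi2N_1,\ N_2\Big),
\]
and $\frac1n\sum_i\delta_{nx_i^*}$ converges in probability to the law of
$\sqrt{2\pi}\,N_+$.
\end{theorem}

We are concerned with payoffs of infinite variance. From now on $X$ is symmetric
and
\begin{equation}\label{eq:tail}
\P(|X|>t)=L(t)\,t^{-\alpha},\qquad \alpha\in(0,2),
\end{equation}
with $L$ slowly varying at infinity. There are then constants
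$a_n=n^{1/\alpha+o(1)}$ such that, for independent copies $X_i$ of $X$,
\begin{equation}\label{eq:an}
a_n^{-1}(X_1+\dots+X_n)\stackrel{d}{\longrightarrow}Z_\alpha,
\qquad \E e^{itZ_\alpha}=e^{-|t|^\alpha}.
\end{equation}
For the Cauchy law, Roberts \cite{Roberts} found an exact formula for the joint
law of $(v_{m,n},K)$ and derived its asymptotics. This law is special, because all
convex combinations of independent Cauchy variables have the same distribution.
For the other laws satisfying (\ref{eq:tail}), the bound $K=n/2+O(\sqrt n)$ in
probability is available for atomless square games \cite[(2.3)]{Zhou}, but to our
knowledge not even the order of magnitude of the value was known. Our main result
covers all of them. Set
\begin{equation}\label{eq:sigma}
\sigma_\alpha=\frac{\pi^2}{\sqrt8\,\Gamma(1+1/\alpha)^2}
\left(\frac{\Gamma((1+\alpha)/2)}{2\sqrt\pi\,\Gamma(1+\alpha/2)}\right)^{1/\alpha}.
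\end{equation}

\begin{theorem}[Value and support, $\alpha\in(0,2)$]\label{th:value}
Let $X$ be symmetric and satisfy (\ref{eq:tail}), and let
$(m-n)/\sqrt n\to\lambda\in\R$. Then
\[
\frac{n^{3/2}}{a_n}\,v_{m,n}\stackrel{d}{\longrightarrow}
\sigma_\alpha\Big(N_1+\frac{\lambda}{\sqrt2}\Big).
\]
If $X$ has no atom, this convergence holds jointly with
\[
\frac{K-(m+n)/4}{\sqrt{n/8}}\stackrel{d}{\longrightarrow}N_2 .
\]
\end{theorem}

Thus the limit is Gaussian even when the payoffs have no mean. The value of the
square game tends to $0$ in probability if $\alpha>2/3$, and its modulus tends to
infinity if $\alpha<2/3$. One has $\sigma_1=\pi/\sqrt8$. The formal choice
$\alpha=2$, $a_n=\sigma\sqrt{n/2}$ returns the constant $\pi/2$ of
Theorem~\ref{th:zhou}. We do not treat asymmetric laws, nor laws of infinite
variance attracted to the Gaussian.

\subsubsection*{Optimal strategies}

The constant $\sigma_\alpha$ comes from the shape of the optimal strategies, which
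is no longer half-Gaussian. Let $S$ be the one-sided stable variable with
$\E e^{-tS}=\exp(-t^{\alpha/2})$, independent of $N$. From
$\E S^{-r}=\Gamma(1+2r/\alpha)/\Gamma(1+r)$ we get, for $r>0$,
\begin{equation}\label{eq:mom}
\E\Big(\frac{N_+}{\sqrt S}\Big)^r=
\frac{2^{r/2}\,\Gamma((1+r)/2)\,\Gamma(1+r/\alpha)}{2\sqrt\pi\,\Gamma(1+r/2)} .
\end{equation}
In particular, the following variable has mean $1$:
\[
W_\alpha=\frac{\pi}{\sqrt2\,\Gamma(1+1/\alpha)}\;\frac{N_+}{\sqrt S}.
\]

\begin{theorem}[Weights of the optimal strategies, $\alpha\in(0,2)$]\label{th:strat}
Let $X$ be symmetric and atomless, and assume (\ref{eq:tail}) and
$m-n=O(n^{2/3})$. Then $\frac1m\sum_i\delta_{nx^*_i}$ and
$\frac1n\sum_j\delta_{ny^*_j}$ converge weakly, in probability, to the law of
$W_\alpha$.
\end{theorem}

This appears to be new also for the Cauchy law. The variable $1/S$ is known from
the spectral theory of L\'evy matrices. Bordenave, Caputo and Chafa\"i
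\cite[Section 4]{BCC} identified it, up to a constant, as the imaginary part of
the resolvent at the root of the Poisson weighted infinite tree at energy zero.
Aggarwal, Lopatto and Marcinek \cite{ALM} showed, by comparison with Dyson
Brownian motion, that $N/\sqrt S$ describes the entries of the median eigenvector
of a symmetric L\'evy matrix.

\subsubsection*{Method of proof}

The passage from the strategies to the value, in Section~\ref{sec:clt}, follows
Zhou \cite{Zhou}: the two Gaussian variables arise from the probabilities that a
new row, or a new column, leaves the equilibrium unchanged. In \cite{Zhou} the
strategies themselves are found by replacing the payoffs with Gaussian ones and
applying Gordon's inequality. Such a replacement is impossible here, since the
answer depends on $\alpha$.

We introduce instead a linear complementarity problem, obtained by adding to the
game a small quadratic penalty and a small Gaussian field. A sign symmetry turns
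its solution, exactly in law, into the modulus of a Gaussian vector whose
covariance is a resolvent of a random submatrix (Section~\ref{sec:reg}). We then
show that the game and the regularized problem use almost the same actions. Hence
they almost always agree on whether a new column is worth playing. Since a
heavy-tailed column probes individual coordinates, this forces the two solutions
to be asymptotically proportional (Section~\ref{sec:strat}). The argument needs an
a priori bound that prevents a strategy from putting much of its mass on few
actions. That bound is proved in Section~\ref{sec:deloc}, with the same sign
symmetry. Two estimates on quadratic forms are left to the Appendix.

\section{The rescaled game}

\subsection{Notation and estimates for one entry}

If $X$ has no atom, let $c_1,c_2,\dots$ be independent copies of $X/a_n$.
Otherwise let them be copies of $(X+U/n)/a_n$, with $U$ independent of $X$ and
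uniform on $[-1,1]$. This perturbation moves $v_{m,n}$ by at most
$1/n=o(a_nn^{-3/2})$, so it does not affect Theorem~\ref{th:value}. In both cases
$c_1$ is symmetric and atomless. We write $c=(c_i)$ for a vector of such
variables, of the dimension required by the context and independent of everything
else. The letter $C$ denotes constants that do not depend on $n$ and may change
from line to line.

\begin{lem}[Regular variation]\label{le:rv}
There are $\kappa>0$ and $b_0\in(0,1]$ such that the following hold, the last
three for $n$ large.
\begin{enumerate}
\item[(i)] $n(1-\E\cos tc_1)\to|t|^\alpha$ locally uniformly in $t$, and
$n\P(|c_1|>u)\to\kappa u^{-\alpha}$ for $u>0$.
\item[(ii)] $n\E\min(t^2c_1^2,1)\le C\max(t^{\alpha/2},t^2)$ for $t\ge0$.
\item[(iii)] $n\P(|c_1|\ge u)\ge b_0u^{-\alpha/2}$ for $1/a_n\le u\le1$.
\item[(iv)] $|\E\cos tc_1|\le\exp(-b_0t^{\alpha/2}/n)$ for $1\le t\le b_0a_n$.
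\end{enumerate}
\end{lem}

\begin{proof}
As $t\downarrow0$, the functions $1-\E\cos tX$, $\E\min(t^2X^2,1)$ and
$\P(|X|>1/t)$ are regularly varying of index $\alpha$ and asymptotically
proportional. By (\ref{eq:an}), the first is equivalent to $1/n$ at $t=1/a_n$. For
$c_1=X/a_n$ the claims follow from the uniform convergence theorem and Potter's
bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT}. The perturbation multiplies
$\E\cos tc_1$ by a factor $1-O(t^2n^{-2})$ of modulus at most $1$, and moves $c_1$
by at most $1/(na_n)$. This preserves (i)--(iv), with other constants.
\end{proof}

A sequence of sizes $(m,m')$ is called \emph{admissible} if $m-n$ and $m'-n$ are
$O(n^{2/3})$. Let $A$ be an $m\times m'$ matrix of independent copies of $c_1$.
We write $|x|$ for the Euclidean norm and
\[
\|x\|_p=\Big(\frac1n\sum_i|x_i|^p\Big)^{1/p}.
\]
The \emph{empirical law} of a vector is the law of a uniformly chosen coordinate.
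Inequalities between vectors are coordinatewise. We multiply the optimal
strategies and the value of $A$ by $n$, and call the result $(x,y,V)$ the
\emph{solution} of the game. It is characterized by
\begin{equation}\label{eq:game}
x,y\ge0,\qquad\|x\|_1=\|y\|_1=1,\qquad A^\top x\ge V\one,\qquad Ay\le V\one .
\end{equation}
For $m'=n$ we have $V=na_n^{-1}v_{m,n}+o(n^{-1/2})$. The game $-A^\top$ has
solution $(y,x,-V)$, so every statement on $x$ has a counterpart for $y$.

\subsection{Nondegeneracy}\label{sec:nondeg}

A nonzero polynomial in independent atomless variables is a.s.\ nonzero. Hence
a.s.\ every $k\times(k+1)$ submatrix of $A$ or $A^\top$, completed by a row of
ones, is invertible. A strategy with $k$ nonzero weights then gives equal payoffs
against at most $k$ actions. On the other hand, in (\ref{eq:game}) an action of
positive weight has a tight inequality. Comparing cardinalities, we see that for
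any solution the two supports have the same size $K$, and that each coincides with
the corresponding set of tight inequalities. All points of the polytope of optimal
$x$ therefore satisfy the same set of equalities, so this polytope is a point. The
same holds for $y$, and for every submatrix of $A$.

In particular, the solution of a subgame, padded with zeros, is the solution of
the whole game if and only if it satisfies the inequalities (\ref{eq:game}) for
the remaining rows and columns.

\subsection{The payoff of a new column}

\begin{lem}[Local limit]\label{le:llt}
Fix $p>1$ and $C_0>0$, and let $m/n\to1$. For each $n$, let $x\in\R_+^m$ be
deterministic with $\|x\|_1=1$ and $\|x\|_p\le C_0$.
\begin{enumerate}
\item[(i)] For $n$ large, $\P(|c\cdot x-u|\le h)\le C(h+1/a_n)$ for all $u\in\R$
and $h>0$, uniformly in $x$.
\item[(ii)] If $c\cdot x\stackrel{d}{\to}\rho Z_\alpha$ with $\rho>0$, and
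$h_n\to0$, then
\[
\P(c\cdot x\le h_n)=\frac12+(f+o(1))h_n+o(n^{-1/2}),\qquad
f=\frac{\Gamma(1+1/\alpha)}{\pi\rho}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates below $1/4$ contribute at most $1/2$ to $\|x\|_1$. Those above $M$
contribute at most $C_0^pM^{1-p}\le1/4$, for a suitable constant $M$. So at least
$n/(4M)$ coordinates lie in $[1/4,M]$. Set $t_n=b_0a_n/M$. By
Lemma~\ref{le:rv}(iv), the characteristic function $\varphi_n$ of $c\cdot x$
satisfies
\begin{equation}\label{eq:dom}
|\varphi_n(t)|\le\exp(-|t|^{\alpha/2}/C),\qquad 4\le|t|\le t_n .
\end{equation}
The indicator of a bounded interval has a majorant and a minorant, each at $L^1$
distance $2\pi/t_n$ from it, whose Fourier transforms are supported in
$[-t_n,t_n]$ (Selberg's functions, see \cite{Vaaler}). Fourier inversion and
(\ref{eq:dom}) give
\[
\P(|c\cdot x-u|\le h)=\frac1\pi\int_{-t_n}^{t_n}\frac{\sin ht}{t}\,
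e^{-itu}\varphi_n(t)\,dt+O(1/t_n).
\]
This implies (i). For $u=0$ and $h=|h_n|$, dominated convergence shows that the
first term on the right is $2|h_n|(f+o(1))$, because $f$ is the density of
$\rho Z_\alpha$ at $0$. Since $t_n/\sqrt n\to\infty$ and $c\cdot x$ is symmetric
and atomless, (ii) follows.
\end{proof}

\section{A regularized game}\label{sec:reg}

\subsection{Complementarity and sign flips}

Let $T$ be a real skew-symmetric $d\times d$ matrix, $\eta>0$ and $q\in\R^d$.
Since $z\cdot(\eta+T)z=\eta|z|^2$, there is a unique $z=z(T,q)$ such that
\begin{equation}\label{eq:lcp}
z\ge0,\qquad w:=\eta z+Tz+q\ge0,\qquad z\cdot w=0
\end{equation}
(see \cite[Theorem 3.1.6]{CPS}). Two solutions, with data $q$ and $\tilde q$,
satisfy $(z-\tilde z)\cdot(w-\tilde w)\le0$. Hence
$|z-\tilde z|\le|q-\tilde q|/\eta$.

For $I\subset\{1,\dots,d\}$, let $T_I$ be the principal submatrix and $q_I$ the
restriction of $q$. Let $z^I\in\R^d$ equal $-(\eta+T_I)^{-1}q_I$ on $I$ and $0$
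elsewhere. The next lemma rests on the bijection between bases and sign patterns
of Stickney and Watson \cite{SW}. Averaging over signs is a classical way to find
the law of a support (see, e.g., \cite{Brandl,Servan}). Here we keep track of the
weights as well.

\begin{lem}[Sign flips]\label{le:flip}
Let $D$ be diagonal with independent uniform signs, and let $I$ be a uniform
random subset of $\{1,\dots,d\}$. Then $z(DTD,Dq)$ has the law of
$(|z^I_i|)_{1\le i\le d}$.
\end{lem}

\begin{proof}
The vector $w^I=(\eta+T)z^I+q$ vanishes on $I$, and the linear map
$q\mapsto z^I+w^I$ is invertible. Thus, for $q$ outside finitely many hyperplanes,
none of the vectors $z^I+w^I$ has a zero coordinate. Let $D_I$ be the diagonal
matrix of the signs of $z^I+w^I$. Then $D_Iz^I$ solves (\ref{eq:lcp}) for the data
$(D_ITD_I,D_Iq)$, and its support is $I$. By uniqueness of the solution, the map
$I\mapsto D_I$ is injective. It is therefore a bijection onto the $2^d$ sign
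matrices, which proves the claim for such $q$. The general case follows by
continuity in $q$.
\end{proof}

We use this with
\[
T=\begin{pmatrix}0&-A\\ A^\top&0\end{pmatrix},\qquad z=(\xi,\zeta),\qquad q=(q',q'').
\]
Then (\ref{eq:lcp}) says that $\xi,\zeta\ge0$ and
\begin{equation}\label{eq:reg}
A\zeta\le\eta\xi+q',\qquad A^\top\xi\ge-\eta\zeta-q'',
\end{equation}
with equality on the supports of $\xi$ and $\zeta$ respectively. We call this the
\emph{regularized game} with field $q$.

Suppose that $q$ is independent of $A$ and has independent symmetric coordinates.
Then $(DTD,Dq)$ has the law of $(T,q)$. So $z$ has the law of $(|z_i^I|)_i$, with
$I$ independent of $(A,q)$. The set $I$ selects a submatrix $B$ of $A$, by keeping
each row and each column with probability $1/2$. The matrix $\eta+T_I$ is normal,
and
\begin{equation}\label{eq:PQ}
\big((\eta+T_I)(\eta+T_I)^\top\big)^{-1}=\frac1{\eta^2}
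\begin{pmatrix}P&0\\0&Q\end{pmatrix},\qquad
\begin{aligned}P&=\eta^2(\eta^2+BB^\top)^{-1},\\
Q&=\eta^2(\eta^2+B^\top B)^{-1}.\end{aligned}
\end{equation}
For a $k\times k'$ matrix $B$ we shall use three standard facts, and their
analogues for $B^\top$.
\begin{enumerate}
\item[(R1)] $0\le P,Q\le1$ as quadratic forms, and $\tr P-\tr Q=k-k'$.
\item[(R2)] Deleting a row of $B$ adds to $Q$ a nonnegative definite matrix of
rank at most $1$, hence of trace at most $1$.
\item[(R3)] If $b$ is the first row of $B$, and $Q'$ is the matrix $Q$ after this
row is deleted, then $P_{11}=\eta^2/(\eta^2+b^\top Q'b)$ (Schur complement).
\end{enumerate}
Suppose that the rows of $B$ are independent and that $\phi$ is $1$-Lipschitz. By
(R2), replacing one row changes $\sum_j\phi(Q_{jj})$ by at most $2$. The bounded
differences inequality \cite{McD} gives, for either sign,
\begin{equation}\label{eq:conc}
\P\Big(\pm\sum_j\big(\phi(Q_{jj})-\E\phi(Q_{jj})\big)\ge t\Big)\le e^{-t^2/(2k)} .
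\end{equation}

\subsection{Recursive distributional equation}

Set $\beta=\alpha/2$ and $\kappa'=\E|\sqrt2N|^\alpha$. For $\eta>0$, let
$\omega_\eta$ be the positive solution of
\begin{equation}\label{eq:omega}
\omega^\beta=\frac{\kappa'}2\,\E(\eta+\omega S)^{-\beta}.
\end{equation}
It is unique, because the left side increases with $\omega$ and the right side
decreases. Up to normalization, this is the scalar form of the recursive equation
for the resolvent on the Poisson weighted infinite tree
\cite[Theorem 4.1 and Lemma 4.2]{BCC}; see also \cite{BAG,BDG}. We include a short
derivation for our rectangular matrices.

\begin{prop}[Gaussian field]\label{pr:reg}
Fix $\eta>0$, let $(m,m')$ be admissible, and let $q$ be independent of $A$ with
i.i.d.\ centered Gaussian coordinates of variance $\eta$. Then the empirical laws
of $\xi$ and of $\zeta$ converge in probability, weakly and with all moments, to
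the law of $N_+(\eta+\omega_\eta S)^{-1/2}$.
\end{prop}

\begin{proof}
We condition on the dimensions of $B$, and may assume that $k/n$ and $k'/n$ tend
to $1/2$. The variables $P_{11}/\eta$ and $Q_{11}/\eta$ are bounded. Consider a
subsequence along which they converge in distribution, to $g$ and $g'$. By
(\ref{eq:conc}) and exchangeability, the empirical laws of the diagonals of
$P/\eta$ and $Q/\eta$ converge in probability to the laws of $g$ and $g'$. By
(R2), the diagonal of $Q'/\eta$ has the same limit as that of $Q/\eta$.

In (R3), the vector $b$ is independent of $Q'$. The event
$\{\max_j|b_j|\le M\}$ has probability close to $1$ for large $M$. By symmetry and
Lemma~\ref{le:rv}(ii), the second moment on this event of the off-diagonal part of
$b^\top Q'b$ is at most
\[
2\big(\E c_1^2\one_{|c_1|\le M}\big)^2\,\E\tr (Q')^2=O(1/n).
\]
So this part tends to $0$ in probability. For the diagonal part,
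Lemma~\ref{le:rv}(i)--(ii) gives, locally uniformly in $u\ge0$,
\[
n\big(1-\E e^{-uc_1^2}\big)=n\big(1-\E\cos(\sqrt{2u}\,Nc_1)\big)\to\kappa'u^\beta .
\]
Therefore $\E\exp(-t\sum_jb_j^2Q'_{jj}/\eta)\to\exp(-(\omega t)^\beta)$ for
$t\ge0$, where $\omega^\beta=\frac{\kappa'}2\E (g')^\beta$. By (R3), $g$ has the
law of $(\eta+\omega S)^{-1}$. In the same way $g'$ has the law of
$(\eta+\omega'S)^{-1}$, with $(\omega')^\beta=\frac{\kappa'}2\E g^\beta$. Now (R1)
gives $\E g=\E g'$. Hence $\omega=\omega'$, and both equal $\omega_\eta$. In
particular the limits do not depend on the subsequence.

Given $B$, the restriction of $z^I$ to $I$ is a centered Gaussian vector. By
(\ref{eq:PQ}), its covariance has diagonal blocks $P/\eta$ and $Q/\eta$ and norm
at most $1/\eta$. For Lipschitz $\phi$, the Gaussian Poincar\'e inequality shows
that the average of $\phi(|z^I_i|)$ over the rows, or over the columns, has
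conditional variance $O(1/n)$. Asymptotically half of the rows and half of the
columns lie outside $I$, so both empirical laws converge to the law of
$N_+\sqrt g$. Finally $\E\|z\|_r^r$ is bounded in $n$ for each $r$, which gives
the convergence of moments.
\end{proof}

By (\ref{eq:omega}), $\omega_\eta$ increases as $\eta\downarrow0$, and
$\omega_\eta^{2\beta}\le\frac{\kappa'}2\E S^{-\beta}$. It thus has a limit in
$(0,\infty)$. As $1/S$ has all moments, the law in Proposition~\ref{pr:reg}
converges with all moments to that of $\mu W_\alpha$, for a constant $\mu>0$. By a
diagonal argument, given finitely many admissible sequences, we can choose
$\eta=\eta_n\to0$ so slowly that, for each of them,
\begin{equation}\label{eq:limit}
\begin{gathered}
\text{the empirical laws of $\xi$ and $\zeta$ converge in probability,}\\
\text{weakly and with all moments, to the law of $\mu W_\alpha$.}
\end{gathered}
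\end{equation}

\section{Delocalization of good strategies}\label{sec:deloc}

In this section we show that a strategy with a bounded loss cannot concentrate its
mass.

\begin{prop}[Reverse H\"older inequality]\label{pr:deloc}
There are $p>1$ and $C_0>0$ such that, for admissible $(m,m')$, with probability
tending to $1$, every $x\in\R_+^m$ with $\|x\|_1=1$ and $A^\top x\ge-\one$
satisfies $\|x\|_p\le C_0$.
\end{prop}

As in the treatment of compressible vectors in \cite{RV}, we take a union bound
over the largest coordinates of $x$. We discretize them by random rounding, as in
\cite{Livshyts}. No net is needed for the other coordinates, because the
regularized game provides a dual certificate that deals with all of them at once.

\begin{proof}
Let $\gamma=\alpha/100$, and let $\delta_0>0$ be a small constant. For an integer
$1\le s\le\delta_0n$, set
\[
\delta=s/n,\qquad \eps=\delta^\gamma,\qquad \eta=\eps^{1+6/\alpha},\qquad
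u=\eps^{1/10},\qquad \tau=\delta^{6/\alpha}.
\]
Note that $\eps^2\ge\eta^4\ge\delta^{1/2}$. Let $\mathcal{E}_s$ be the event that
some $x$ as in the statement has $s$ coordinates larger than $u/\delta$. We shall
prove that, for $n$ large and all such $s$,
\begin{equation}\label{eq:Es}
\P(\mathcal{E}_s)\le2\delta^s .
\end{equation}
This suffices. Indeed $\sum_{s\le\delta_0n}(s/n)^s\to0$. Outside the union of the
$\mathcal{E}_s$, the $s$th largest coordinate of $x$ is at most
$(n/s)^{1-\gamma/10}$ for $s\le\delta_0n$, and at most $1/\delta_0$ for larger
$s$. So any $p\in(1,(1-\gamma/10)^{-1})$ will do.

\medskip\noindent\emph{Step 1: Discretization.}
By Lemma~\ref{le:rv}(ii), a given column of $A$ has Euclidean norm larger than
$1/\tau$ with probability at most $m\E\min(\tau^2c_1^2,1)\le C\delta^3$. The
probability that there are $s$ such columns is at most
$(C\delta^2)^s\le\delta^s$. Suppose that this does not happen, and that
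$\mathcal{E}_s$ occurs, with a vector $x$. Let $J$ be a set of $s$ columns
containing all those of norm larger than $1/\tau$. Let $H$ be the set of indices
of the $s$ largest coordinates of $x$.

Round each $x_i$, $i\in H$, to an adjacent multiple $\hat x_i$ of $\tau$,
independently and without bias. The mean of
$\sum_{j\notin J}(\sum_{i\in H}A_{ij}(\hat x_i-x_i))^2$ is at most $m'$. Fix a
rounding for which this sum is at most $m'$. Then
\begin{equation}\label{eq:net}
\hat x\in(\tau\mathbb{N})^H,\qquad \min_{i\in H}\hat x_i\ge\frac u{2\delta},
\qquad\sum_{i\in H}\hat x_i\le2n .
\end{equation}
The number of triples $(H,J,\hat x)$ with $|H|=|J|=s$ that satisfy (\ref{eq:net})
is at most
\[
\binom ms\binom{m'}s\binom{\lfloor2n/\tau\rfloor+s}{s}\le\delta^{-Cs}.
\]

\medskip\noindent\emph{Step 2: A dual certificate.}
Given such a triple, let $A'$ be the matrix $A$ without the rows in $H$ and the
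columns in $J$, and set $b_j=\sum_{i\in H}A_{ij}\hat x_i$ for $j\notin J$. Let
$z=(\xi,\zeta)$ solve the regularized game for $A'$, with parameter $\eta$ and
field $(0,b)$.

For the triple of Step 1, the restriction $x'$ of $x$ to the complement of $H$
satisfies
\[
(A')^\top x'+b\ge-e\quad\text{for some $e$ with }|e|^2\le4m'\le8n,
\qquad |x'|^2\le n/\delta .
\]
The last bound holds because the coordinates of $x'$ are at most $1/\delta$ and
sum to at most $n$. The relation $z\cdot w=0$ reads $\eta|z|^2=-b\cdot\zeta$.
Since $x',\zeta\ge0$ and $A'\zeta\le\eta\xi$,
\[
\eta|z|^2\le x'\cdot A'\zeta+e\cdot\zeta\le\eta|x'||\xi|+|e||\zeta| .
\]
By the Cauchy--Schwarz inequality and $\eta^2\ge\delta$, it follows that
\begin{equation}\label{eq:small}
|z|^2\le|x'|^2+\eta^{-2}|e|^2\le9n/\delta .
\end{equation}

\medskip\noindent\emph{Step 3: The probability of (\ref{eq:small}).}
Now fix a deterministic triple. Then $b$ is independent of $A'$ and has i.i.d.\
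symmetric coordinates. By Lemma~\ref{le:flip} and (\ref{eq:PQ}), $|z|^2$ has the
law of $\eta^{-2}\bar b^\top Q\bar b$. Here $Q$ is built from the random
$k\times k'$ submatrix $B$ of $A'$, and $\bar b$ is the restriction of $b$ to the
columns of $B$.

The dimensions are binomial, and $|m-m'|=O(n^{2/3})=o(\eps n)$. So
$k,k'\in[n/3,n]$ and $|k-k'|\le\eps n$, except with probability
$C\exp(-\eps^2n/C)$. In that case, Lemma~\ref{le:diag} shows that, except with
probability $\exp(-\eta^4n)$, at least $n/8$ indices satisfy $Q_{jj}\ge2d_0$,
where $d_0=\eta^2\eps^{-1/2}$.

Set $\theta=u^2/(2\delta)$. A sum of independent symmetric variables is at least
as large in modulus as its largest term with probability at least $1/2$, given the
moduli of the terms. Hence (\ref{eq:net}) and Lemma~\ref{le:rv}(iii) give
\[
\P(|b_j|\ge\theta)\ge\frac12\P\Big(\max_{i\le s}|c_i|\ge u\Big)
\ge\frac{b_0}4\,\delta u^{-\alpha/2}=:\pi_0 .
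\]
We have $\pi_0\le\delta^{1/2}\le d_0$, so Lemma~\ref{le:ball} applies
conditionally on $B$, with $r=\lfloor\pi_0n/32\rfloor$. For $\delta_0$ small,
$r\ge s\delta^{-\gamma'}$, where $\gamma'=\alpha\gamma/40$. Thus, except with
probability $2e^{-r/8}$,
\[
\eta^{-2}\bar b^\top Q\bar b\ \ge\ \frac{s\theta^2d_0}{4\eta^2}
=\frac{\eps^{-1/10}}{16}\,\frac n\delta\ >\ \frac{9n}\delta .
\]
Altogether (\ref{eq:small}) has probability at most
$C\exp(-s\delta^{-\gamma'}/C)$. After multiplication by the number of triples,
this is at most $\delta^s$ for $\delta_0$ small. This proves (\ref{eq:Es}).
\end{proof}

\section{Optimal strategies: Proof of Theorem \ref{th:strat}}\label{sec:strat}

Set $\rho_\alpha=(\E W_\alpha^\alpha)^{1/\alpha}$. Theorem~\ref{th:strat} is
contained in the following statement.

\begin{prop}[First order behavior]\label{pr:first}
Let $(m,m')$ be admissible, and let $(x,y,V)$ be the solution of the game $A$.
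\begin{enumerate}
\item[(i)] $V\to0$ in probability, and $\P(\|x\|_p\le C_0)\to1$.
\item[(ii)] $K/n\to1/2$ in probability.
\item[(iii)] In probability, the empirical law of $x$ converges weakly to the law
of $W_\alpha$, and the conditional law of $c\cdot x$ given $A$ converges weakly to
the law of $\rho_\alpha Z_\alpha$.
\end{enumerate}
The same holds with $y$ in place of $x$.
\end{prop}

We start with a lemma on deterministic vectors.

\begin{lem}[Rigidity of signs]\label{le:rigid}
Let $m/n\to1$. For each $n$, let $x,\xi\in\R_+^m$ be deterministic, with
$\|x\|_1=1$ and $\|x\|_p\le C_0$. Assume that the empirical law of $\xi$
converges, weakly and with all moments, to the law of $\mu W_\alpha$. Let
$h_n\to0$, and let $q_n$ be independent of $c$ and tend to $0$ in probability. If
\begin{equation}\label{eq:agree}
\P\big(\{c\cdot x\ge h_n\}\,\triangle\,\{c\cdot\xi+q_n\ge0\}\big)\to0,
\end{equation}
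then the empirical law of $x$ converges to the law of $W_\alpha$, and
$c\cdot x\stackrel{d}{\to}\rho_\alpha Z_\alpha$.
\end{lem}

\begin{proof}
The moment assumption gives $\max_i\xi_i=o(\sqrt n)$. With
Lemma~\ref{le:rv}(i)--(ii), it also gives
$\sum_i(1-\E\cos t\xi_ic_1)\to|\mu\rho_\alpha t|^\alpha$, with uniformly small
terms. Hence $c\cdot\xi\stackrel{d}{\to}\mu\rho_\alpha Z_\alpha$.

Let $\iota$ be an independent uniform index. Consider a subsequence along which
\[
(c\cdot x,\,c\cdot\xi)\stackrel{d}{\to}(U,U')\in[-\infty,\infty]\times\R,
\qquad (x_\iota,\xi_\iota)\stackrel{d}{\to}(Y,Y')\in\R_+^2,
\]
the two limiting pairs being independent. We have $U'\ne0$ a.s., $\P(Y'>0)=1/2$
and $\E Y'=\mu$. By uniform integrability, $\E Y=1$.

Fix $\eps>0$. Let $\chi$ be independent of the rest, with the law of $c_1$
conditioned on $|c_1|>\eps$. Let $\tilde c$ be the vector $c$ with $c_\iota$
replaced by $\chi$. The law of $\tilde c$ has density
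\[
\frac{\#\{i:|c_i|>\eps\}}{m\,\P(|c_1|>\eps)}
\]
with respect to that of $c$. This density is bounded in $L^2$, by
Lemma~\ref{le:rv}(i). So (\ref{eq:agree}) also holds for $\tilde c$. Now
$\tilde c\cdot x=c\cdot x+(\chi-c_\iota)x_\iota$, and similarly for $\xi$.
Moreover $c_\iota\to0$ in probability, and $\chi$ converges in distribution to a
variable $\chi_\eps$ with a positive density on $\{|t|>\eps\}$. To have strictly
opposite signs is an open condition. By the portmanteau theorem,
$U+\chi_\eps Y$ and $U'+\chi_\eps Y'$ therefore have strictly opposite signs with
probability $0$. Since $\eps$ is arbitrary, a.s.\ the following holds for almost
every $t\in\R$, and then for every $t$:
\[
U+tY\text{ and }U'+tY'\text{ do not have strictly opposite signs.}
\]

On the event $\{Y'>0\}$, the second function changes sign at $t=-U'/Y'$. Hence $U$
is finite and $U/U'=Y/Y'$. By independence, there is a constant $a$ such that
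$U=aU'$ a.s., and $Y=aY'$ on $\{Y'>0\}$. On $\{Y'=0\}$, the second function is a
nonzero constant, which forces $Y=0$. Thus $Y=aY'$ a.s., and taking means gives
$a=1/\mu$. This identifies the laws of $Y$ and $U$ along every such subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:first}]
Let $(\xi,\zeta)$ solve the regularized game for $A$, with the Gaussian field $q$
of Proposition~\ref{pr:reg}. Append to $A$ a new column $c$, indexed by $*$, and
to $q$ a new Gaussian coordinate $q_*$. Let $(x^+,y^+,V^+)$ and $(\xi^+,\zeta^+)$
be the solutions of the two enlarged problems. We choose $\eta=\eta_n\to0$ so that
(\ref{eq:limit}) holds for both sizes $(m,m')$ and $(m,m'+1)$.

\medskip\noindent\emph{Proof of} (i).
Let $p'$ be the exponent conjugate to $p$. By (\ref{eq:reg}) and H\"older's
inequality,
\begin{equation}\label{eq:gap}
\frac1n\,\zeta\cdot(A^\top x-V\one)+V\|\zeta\|_1=\frac1n\,x\cdot A\zeta
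\le\|x\|_p\,\|\eta\xi+q'\|_{p'} .
\end{equation}
The first term is nonnegative. By (\ref{eq:limit}), $\|\zeta\|_1\to\mu$ and
$\|\eta\xi+q'\|_{p'}\to0$ in probability. On the event $\{V\ge0\}$,
Proposition~\ref{pr:deloc} applies to $x$. Hence $\max(V,0)\to0$ in probability.
The same conclusion for the game $-A^\top$ gives $V\to0$. Then
$A^\top x\ge-\one$ with probability tending to $1$, and
Proposition~\ref{pr:deloc} completes the proof of (i).

\medskip\noindent\emph{Proof of} (ii).
We now know that the first term in (\ref{eq:gap}) tends to $0$ in probability. The
same is true for the enlarged problems. This term is, up to a factor tending to
$1$, an average of exchangeable nonnegative variables. By concavity of
$t\mapsto\min(t,1)$, each of them tends to $0$ in probability. In particular,
\begin{equation}\label{eq:prod}
\zeta_*^+\,(c\cdot x^+-V^+)\to0\quad\text{in probability}.
\end{equation}
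By uniqueness of the solutions of both problems, up to null sets,
\[
E:=\{y^+_*=0\}=\{c\cdot x\ge V\},\qquad
E':=\{\zeta^+_*=0\}=\{c\cdot\xi+q_*\ge0\},
\]
and $(x^+,V^+)=(x,V)$ on $E$. By symmetry $\P(E')=1/2$. By (i) and
Lemma~\ref{le:llt}(i), applied conditionally on $A$, we have $\P(E)\to1/2$. For
$\eps>0$, (\ref{eq:prod}) gives
\[
\P(E\setminus E')\le\P(0<\zeta^+_*\le\eps)+\P(0\le c\cdot x-V\le\eps)+o(1).
\]
The first term equals $1/2-\P(\zeta^+_*>\eps)$. By (\ref{eq:limit}) and
exchangeability, it tends to $\P(0<\mu W_\alpha\le\eps)$. The second term is at
most $C\eps+o(1)$, by Lemma~\ref{le:llt}(i). Letting $\eps\to0$, we get
$\P(E\setminus E')\to0$, and therefore
\begin{equation}\label{eq:symdiff}
\P(E\,\triangle\,E')\to0 .
\end{equation}
So the symmetric difference of the supports of $y^+$ and $\zeta^+$ has expected
size $o(n)$. By Lemma~\ref{le:flip}, the size of the support of $\zeta^+$ is
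binomial with parameters $m'+1$ and $1/2$. This proves (ii) for the sizes
$(m,m'+1)$, and hence for every admissible sequence.

\medskip\noindent\emph{Proof of} (iii).
By (\ref{eq:symdiff}), $\P(E\,\triangle\,E'\mid A,q)\to0$ in probability. Realize
all the variables on one probability space. Every subsequence has a further
subsequence along which this convergence, (i) and (\ref{eq:limit}) hold almost
surely. Along it, Lemma~\ref{le:rigid} applies to almost every realization of
$(x,\xi)$, with $h_n=V$ and $q_n=q_*$. This gives (iii). The statements on $y$
follow by considering $-A^\top$.
\end{proof}

\section{Fluctuations: Proof of Theorem \ref{th:value}}\label{sec:clt}

Consider the probabilities that a new row, or a new column, is not used:
\[
F=\P(c\cdot y\le V\mid A),\qquad G=\P(c\cdot x\ge V\mid A).
\]
Both are positive, since $X$ is symmetric and unbounded. For $m'=n$, and on the
event $\{K<\min(m,n)\}$, whose probability tends to $1$, we set
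\[
Y_1=\sqrt n\,\log\frac{F}{1-K/m},\qquad Y_2=\sqrt n\,\log\frac{G}{1-K/n}.
\]
For square games, the next lemma is a reformulation of a result of Zhou
\cite[Sections 2.1--2.2]{Zhou}. Formula (\ref{eq:count}) and the comparison of
different sizes are taken from there, where the use of the Laplace transform is
also indicated.

\begin{lem}[Gaussian scores]\label{le:scores}
If $m'=n$ and $m-n=O(\sqrt n)$, then $(Y_1,Y_2)$ converges in distribution to a
pair of independent standard Gaussian variables.
\end{lem}

\begin{proof}
For fixed $n$, write $\P_{m,m'}$ for the law of the $m\times m'$ game. Let $\nu_k$
be the law of $(V,F,G)$ under $\P_{k,k}$, restricted to the event $\{K=k\}$. By
Section~\ref{sec:nondeg}, two given sets of $k$ rows and $k$ columns are the
supports if and only if the solution of their subgame has full support and
satisfies the inequalities for the other rows and columns. These inequalities
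involve disjoint sets of entries. Thus
\begin{equation}\label{eq:count}
\P_{m,m'}\big(K=k,\ (V,F,G)\in d\vartheta\big)
=\binom mk\binom{m'}kF^{m-k}G^{m'-k}\,\nu_k(d\vartheta).
\end{equation}

Proposition~\ref{pr:first}(ii) holds for every admissible sequence. Hence there is
$\delta_n\to0$ such that the event $\Omega_n=\{|K/n-1/2|\le\delta_n\}$ has
probability tending to $1$, uniformly over all sizes within $n^{2/3}$ of $n$. Fix
$t_1,t_2\in\R$, and let $r_i=\lfloor t_i\sqrt n\rfloor$. By Stirling's formula,
uniformly on $\Omega_n$,
\[
\Big(1-\frac Km\Big)^{r_1}\binom{m+r_1}K\Big/\binom mK
=\exp\Big(\frac{r_1^2}{2m}-\frac{r_1^2}{2(m-K)}+o(1)\Big)=e^{-t_1^2/2+o(1)},
\]
and likewise for the columns. Using (\ref{eq:count}) for the sizes $(m,n)$ and
$(m+r_1,n+r_2)$, we obtain
\[
\E_{m,n}\Big[e^{(r_1Y_1+r_2Y_2)/\sqrt n}\,\one_{\Omega_n}\Big]
=e^{(t_1^2+t_2^2)/2+o(1)}\,\P_{m+r_1,n+r_2}(\Omega_n)\to e^{(t_1^2+t_2^2)/2}.
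\]
The Laplace transforms of $(Y_1,Y_2)$ on $\Omega_n$ are convex. By the last
display they are locally uniformly bounded, hence locally equicontinuous, so we
may replace $r_i/\sqrt n$ by $t_i$. The lemma follows from the continuity theorem
for Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:value}]
Let $m'=n$ and $f=\Gamma(1+1/\alpha)/(\pi\rho_\alpha)$. In this proof, the symbols
$o(\cdot)$ are meant in probability. By Proposition~\ref{pr:first}, we may apply
Lemma~\ref{le:llt}(ii) along almost surely convergent subsequences. This gives
\begin{equation}\label{eq:FG}
F=\tfrac12+(f+o(1))V+o(n^{-1/2}),\qquad
G=\tfrac12-(f+o(1))V+o(n^{-1/2}).
\end{equation}
As $V\to0$, it follows that $\sqrt n\log(F/G)=(4f+o(1))\sqrt n\,V+o(1)$. On the
other hand, since $K/n\to1/2$,
\[
\sqrt n\log\frac FG=Y_1-Y_2+\sqrt n\log\frac{1-K/m}{1-K/n}=Y_1-Y_2+\lambda+o(1).
\]
Therefore
\begin{equation}\label{eq:V}
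\sqrt n\,V=\frac{Y_1-Y_2+\lambda}{4f}+o(1).
\end{equation}
In particular $\sqrt n\,V$ is tight, and (\ref{eq:FG}) now gives
$\sqrt n\log(4FG)=o(1)$. Consequently
\begin{align*}
Y_1+Y_2&=-\sqrt n\,\Big[\log\Big(1+\frac{m-2K}m\Big)
+\log\Big(1+\frac{n-2K}n\Big)\Big]+o(1)\\
&=(4+o(1))\,\frac{K-(m+n)/4}{\sqrt n}+o(1).
\end{align*}
By Lemma~\ref{le:scores}, $(Y_1-Y_2,Y_1+Y_2)/\sqrt2$ converges in distribution to
$(N_1,N_2)$. Together with (\ref{eq:V}), this proves the theorem, with the
constant $1/(\sqrt8f)$ in place of $\sigma_\alpha$. Finally, (\ref{eq:mom}) gives
\[
\rho_\alpha=\frac{\pi}{\Gamma(1+1/\alpha)}
\left(\frac{\Gamma((1+\alpha)/2)}{2\sqrt\pi\,\Gamma(1+\alpha/2)}\right)^{1/\alpha},
\]
so that $1/(\sqrt8f)$ is the constant (\ref{eq:sigma}).
\end{proof}

\appendix

\section{Estimates on quadratic forms}

The two lemmas below were used in Section~\ref{sec:deloc}.

\begin{lem}[Small ball probability]\label{le:ball}
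Let $Q$ be a symmetric matrix with $0\le Q\le1$, and let $\cG$ be a set of indices
such that $Q_{jj}\ge2d_0>0$ for $j\in\cG$. Let $b$ have independent symmetric
coordinates with $\P(|b_j|\ge\theta)\ge\pi_0$. Then, for every integer
$1\le r\le\min(d_0,\pi_0)|\cG|/4$,
\[
\P\big(b^\top Qb<r\theta^2d_0/4\big)\le2e^{-r/8}.
\]
\end{lem}

\begin{proof}
Let $u_j$ be the $j$th column of $Q^{1/2}$, so that $b^\top Qb=|\Sigma|^2$ with
$\Sigma=\sum_jb_ju_j$. Go through $\cG$ in order. Call $j$ \emph{eligible} if the
squared distance from $u_j$ to the span of the vectors already selected is at
least $d_0$. Select $j$ if it is eligible and $|b_j|\ge\theta$. Stop once $r$
indices have been selected.

For an orthogonal projection $\Pi$, we have
$\sum_j|\Pi u_j|^2=\tr(\Pi Q)\le\operatorname{rank}\Pi$. Take for $\Pi$ the
projection onto the final span. An index found to be ineligible has
$|\Pi u_j|^2>d_0$, so there are at most $r/d_0\le|\cG|/4$ of them. If fewer than
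$r$ indices are selected, at least $\lceil|\cG|/2\rceil$ eligible indices have
thus been examined. Eligibility is decided before $|b_j|$ is revealed. The
probability of this event is therefore at most the probability that a binomial
variable of mean $\pi_0\lceil|\cG|/2\rceil\ge2r$ is less than $r$. By Chernoff's
bound, this is at most $e^{-r/4}$.

Suppose that $j_1,\dots,j_r$ have been selected, in this order. Condition on all
the $|b_j|$, and on the signs of the coordinates that were not selected. Let
$e_1,\dots,e_r$ be the Gram--Schmidt orthonormalization of
$u_{j_1},\dots,u_{j_r}$. Then $\Sigma\cdot e_t$ is the sum of
$b_{j_t}\,u_{j_t}\cdot e_t$ and of a term that depends only on the signs of
$b_{j_{t+1}},\dots,b_{j_r}$. Reveal the signs from $t=r$ down to $t=1$. At each
step, $(\Sigma\cdot e_t)^2\ge\theta^2d_0$ with conditional probability at least
$1/2$. By Hoeffding's inequality, this happens at least $r/4$ times, except with
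probability $e^{-r/8}$.
\end{proof}

The proof of the second lemma starts by counting the small singular values after
some rows have been deleted. This device is due to Tao and Vu \cite{TV}; see
\cite{BCC2} for heavy-tailed matrices.

\begin{lem}[Diagonal of the resolvent]\label{le:diag}
There are $\eps_0>0$ and $n_0$ with the following property. Let $n\ge n_0$,
$n^{-\alpha/20}\le\eps\le\eps_0$ and $\eta=\eps^{1+6/\alpha}$. Let $B$ be a
$k\times k'$ matrix of independent copies of $c_1$, with $k,k'\in[n/3,n]$ and
$|k-k'|\le\eps n$, and define $Q$ by (\ref{eq:PQ}). Then, with probability at
least $1-\exp(-\eta^4n)$, at least $n/8$ indices $j$ satisfy
$Q_{jj}\ge2\eta^2\eps^{-1/2}$.
\end{lem}

\begin{proof}
Let $\tilde B$ consist of the first $\tilde k=k'-\lceil\eps n\rceil$ rows of $B$,
and let $\tilde P$, $\tilde Q'$ and $b$ be as in (R3) for $\tilde B$. By (R1),
$\tr\tilde Q'\ge\eps n$. The diagonal entries of $\tilde Q'$ lie in $[0,1]$, so at
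least $\eps n/2$ of them are at least $\eps/2$. We apply Lemma~\ref{le:ball},
conditionally on $\tilde Q'$, with
\[
d_0=\eps/4,\qquad\theta=\eps^{6/\alpha},\qquad\pi_0=b_0\eps^{-3}/n,\qquad
r=\lceil1/\eps\rceil .
\]
The value of $\pi_0$ comes from Lemma~\ref{le:rv}(iii). The condition on $r$ holds
for $\eps_0$ small and $n_0$ large. We find that
$b^\top\tilde Q'b\ge\eps^{12/\alpha}/16$, except with probability
$2e^{-1/(8\eps)}$. By (R3),
\[
\E\tilde P_{11}\le16\eps^2+2e^{-1/(8\eps)}\le\eps .
\]
By (R1) and (R2), adding a row or deleting a column increases $\tr P$ by at most
$1$. Let $c$ be the first column of $B$, and let $P'$ be the matrix $P$ after this
column is deleted from $B$. Then
\[
\E\tr P'\le\eps n+(k-\tilde k)+1\le4\eps n .
\]

Choose a constant $M$ such that $\P(\max_i|c_i|>M)\le1/8$. By independence,
symmetry and Lemma~\ref{le:rv}(ii),
\[
\E\big[c^\top P'c\;\one_{\max_i|c_i|\le M}\big]
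\le\E\big[c_1^2\one_{|c_1|\le M}\big]\;\E\tr P'\le C\eps .
\]
For $\eps_0$ small, Markov's inequality gives
$\eta^2+c^\top P'c\le\sqrt\eps/4$ with probability at least $3/4$. Set
$t=2\eta^2\eps^{-1/2}$. By (R3) for $B^\top$, we have $\P(Q_{11}\ge2t)\ge3/4$.

The function $\phi(v)=\min(\max(v-t,0),t)$ is $1$-Lipschitz, and
$\E\sum_j\phi(Q_{jj})\ge nt/4$. By (\ref{eq:conc}), this sum is at least $nt/8$,
except with probability $\exp(-nt^2/128)\le\exp(-\eta^4n)$. Since
$\phi(v)\le t\one_{v\ge t}$, the lemma follows.
\end{proof}

\end{document}
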